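\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}

\title{Nearly Extremal Hypergraphs for Ryser's Conjecture:\\
Loose Triangles and Fano Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni proved that every $3$-partite $3$-graph satisfies $\tau\le 2\nu$.
Haxell, Narins and Szab\'o showed that equality holds only for home-base
hypergraphs, which are built on $\nu$ disjoint loose triangles. We show that
linearly many of these triangles are forced throughout a linear range below
equality: $\tau\le(31\nu+3t)/16$, where $t$ is the maximum number of disjoint
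loose triangles. In particular, $\tau\le\frac{31}{16}\nu$ if there is no loose
triangle.

For the fractional cover number $\tau^*$ we obtain a complete stability theorem,
of optimal order: deleting at most $150(2\nu-\tau^*)$ vertices leaves a disjoint
union of truncated Fano planes. This gives a degree-independent version of the
stability theorems of Haxell and Narins. Both results rest on a combinatorial
structure that we call a \emph{frame}, which also yields a topology-free,
polynomial-time proof of Aharoni's Theorem.
\end{abstract}

\section{Ryser's Conjecture}

All hypergraphs in this paper are finite and may have repeated edges; those
without repeated edges are \emph{simple}. An $r$-uniform hypergraph, or
\emph{$r$-graph}, is \emph{$r$-partite} if its vertex set is split into classes
$V_1,\dots,V_r$ so that each edge has one vertex in each class. We write
$\nu(\cH)$ for the maximum number of disjoint edges and $\tau(\cH)$ for the
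minimum size of a \emph{cover}, that is, of a vertex set meeting all edges. A
\emph{fractional cover} is a nonnegative weighting of the vertices under which
every edge has weight at least $1$. Its minimum total weight is $\tau^*(\cH)$, so
$\nu\le\tau^*\le\tau$.

Ryser conjectured that $\tau\le(r-1)\nu$ for $r$-partite $r$-graphs. The case
$r=2$ is K\"onig's Theorem, and the case $r=3$ is a theorem of Aharoni~\cite{A}.
Counterexamples for large $r$ have recently been announced~\cite{O}.

For $r=3$ the cases of equality are known. A \emph{loose triangle} consists of
three edges $abz$, $ayc$, $wbc$ on six distinct vertices. Adding the edge $wyz$
gives the \emph{truncated Fano plane}, and repeating edges of the latter gives a
\emph{truncated multi-Fano plane}. A \emph{home-base hypergraph} is a
$3$-partite $3$-graph obtained from disjoint loose triangles and truncated
multi-Fano planes by adding edges, each of which contains two of the degree-$2$
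vertices of one of these loose triangles.

\begin{thm}[Haxell, Narins, Szab\'o \cite{HNS2}]\label{thm:hns}
A $3$-partite $3$-graph satisfies $\tau=2\nu$ if and only if it is a home-base
hypergraph.
\end{thm}

Let $t(\cH)$ be the maximum number of vertex-disjoint loose triangles in $\cH$.
Theorem~\ref{thm:hns} shows that $\tau=2\nu$ forces $t=\nu$. It says nothing when
$\tau<2\nu$, so even for $t=0$ it improves Aharoni's bound only to
$\tau\le2\nu-1$. Lov\'asz conjectured that the matching number can always be
reduced by deleting two vertices. This holds in the extremal case~\cite{HNS2},
but is now known to fail in general~\cite{CHM,AGPS}.

The only stability results we know of are those of Haxell and Narins~\cite{HN}.
They require degree conditions, and their error terms grow with the degree. Our
main theorem needs no hypothesis.

\begin{thm}\label{thm:main}
Every $3$-partite $3$-graph $\cH$ satisfies
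\[
  \tau(\cH)\le\frac{31\,\nu(\cH)+3\,t(\cH)}{16}.
\]
Equivalently, $\cH$ contains at least $\frac13\nu-\frac{16}{3}(2\nu-\tau)$
disjoint loose triangles.
\end{thm}

Thus $\tau\ge(2-\varepsilon)\nu$ already forces a home-base subhypergraph with
matching number at least $(1-16\varepsilon)\nu/3$. If it is $\tau^*$ that is
close to $2\nu$, we can describe almost all of $\cH$.

\begin{thm}\label{thm:frac}
Let $\cH$ be a $3$-partite $3$-graph and let $d=2\nu(\cH)-\tau^*(\cH)$. Then one
can delete at most $150d$ vertices so that what remains is a disjoint union of
isolated vertices and at least $\nu(\cH)-65d$ truncated multi-Fano planes.
\end{thm}

\begin{cor}\label{cor:degree}
Let $\cH$ be a $3$-partite $3$-graph with $|V_1|=n$, and let $r\ge1$. Suppose
that all degrees in $V_1$ are at least $r$ and all degrees in $V_2\cup V_3$ are
at most $r$.
\begin{enumerate}
\item[(i)] If $\nu(\cH)\le(1+\varepsilon)\frac n2$, then deleting at most
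$150\varepsilon n$ vertices leaves a disjoint union of isolated vertices and at
least $(1-129\varepsilon)\frac n2$ truncated multi-Fano planes.
\item[(ii)] If $\cH$ is simple and $r\ge3$, then
$\nu(\cH)\ge(1+\frac1{452})\frac n2$.
\end{enumerate}
\end{cor}

In~\cite{HN} the constants $129$ and $452$ are both replaced by $72r^2-150r+77$,
and the first by $22r-\frac{77}3$ if $\cH$ is regular. On the other hand, the
planes found there have all multiplicities equal to $r/2$, which we do not claim.
Part (ii) answers a question of Aharoni, Kotlar and Ziv (see~\cite{HN}) with a
constant independent of $r$.

Neither of our theorems is the full stability version of Theorem~\ref{thm:hns}.
Theorem~\ref{thm:main} finds only a third of the triangles, and
Theorem~\ref{thm:frac} assumes more than that $\tau$ is close to $2\nu$. We state
the full version, which we could not prove, as Conjecture~\ref{conj:full}.

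\subsection{Sharpness and the Proof of the Corollary}

The ratio $31/16$ in Theorem~\ref{thm:main} cannot be replaced by anything below
$3/2$. Indeed, the loose $5$-cycle is $3$-partite and has $\nu=2$, $\tau=3$ and
$t=0$.

The number of deleted vertices in Theorem~\ref{thm:frac} is optimal up to the
constant, for every $\cH$. If deleting $k$ vertices leaves $f$ disjoint truncated
multi-Fano planes and no other edge, then $\nu\le f+k$ and $\tau^*\ge2f$. Hence
$k\ge d/2$.

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Choose $r$ edges at each vertex of $V_1$. These $rn$ edges form a subhypergraph
$\cH'$ of maximum degree at most $r$, so $\tau^*(\cH)\ge\tau^*(\cH')\ge n$.

For (i), apply Theorem~\ref{thm:frac} to $\cH$. We have
$d\le2\nu-n\le\varepsilon n$, and so
$\nu-65d\ge65n-129\nu\ge(1-129\varepsilon)\frac n2$.

For (ii), apply it to $\cH'$, and write $\nu'=\nu(\cH')$. Each deleted vertex
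lies in at most $r$ edges, and each remaining plane has $4\le\frac43r$ edges.
Therefore $rn\le150r(2\nu'-n)+\frac43r\nu'$, which gives
$\nu\ge\nu'\ge\frac{453}{904}n$.
\end{proof}

\subsection{Proof Outline}

We regard $\cH$ as a bipartite graph on $V_2\cup V_3$ whose edges are coloured by
$V_1$. In Section~\ref{sec:link} we find two almost disjoint sets of colours,
each carried by a large matching. This is the only step that uses topology, and
it is needed only for Theorem~\ref{thm:main}.

In Section~\ref{sec:frames} we replace as many edges of a matching as possible by
pairs of intersecting edges whose colours form a forest. The result is a
\emph{frame}. A weight count shows that if $\tau$ is close to $2\nu$, then almost
every nontrivial tree of the forest yields a loose triangle.

In Section~\ref{sec:main} we compare the frames of the two colour sets. If both
had few nontrivial trees, then $\cH$ would have a small cover. In
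Section~\ref{sec:frac} we read off two fractional covers from a single frame and
deduce Theorem~\ref{thm:frac}. Section~\ref{sec:remarks} contains an algorithm
and open questions.

Frames borrow from several earlier arguments. Growing a tree of colours goes back
to Haxell's alternating trees~\cite{H95}. Setting aside two intersecting edges
and merging their colours is an elementary counterpart of Meshulam's edge
explosion~\cite{M}; compare~\cite{H11}. The blocks of Section~\ref{sec:blocks}
correspond to the paths and $4$-cycles in the CP-decompositions of~\cite{HNS1}.

\section{Theorems about the Link Graph}\label{sec:link}

From now on $\cH$ is a $3$-partite $3$-graph, and $\nu,\tau,\tau^*,t$ refer to
$\cH$. The elements of $V_1$ are called \emph{colours}. The colour of an edge $e$
is its vertex $\kappa(e)\in V_1$, and its \emph{trace} is $e\setminus V_1$. The
traces form a bipartite multigraph, the \emph{link graph}.

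We say that two edges \emph{meet} if their \emph{traces} intersect. A \emph{link
matching} is a set of edges no two of which meet, and $\lambda(\cH)$ is the
maximum size of a link matching. A matching of $\cH$ is therefore a link matching
whose colours are distinct. By K\"onig's Theorem,
\begin{equation}\label{eq:konig}
  \tau\le|T|+\lambda(\cH-T)\qquad\text{for every }T\subseteq V_1 .
\end{equation}

The next statement is the core of Aharoni's proof, and it follows from the
topological Hall theorem~\cite{AH,AB}. To obtain it in this form, combine
Theorem~1.2 and Proposition~2.1(ii) of~\cite{HNS1}, or take $T=V_1$ if
$\nu=|V_1|$.

\begin{thm}[\cite{A,AH,AB}]\label{thm:hall}
For every $3$-partite $3$-graph $\cH$ there is a set $T\subseteq V_1$ with
$|T|+\frac12\lambda(\cH-T)\le\nu(\cH)$.
\end{thm}

\begin{defn}
A set $S\subseteq V_1$ is \emph{matchable} if it is the set of colours of a
matching. A matchable set is \emph{maximal} if no proper superset is matchable.
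It is \emph{stable} if there is no matchable $S'$ with $|S'|>|S|$ and
$|S\setminus S'|\le1$.
\end{defn}

Stable sets are maximal, and the colour set of a maximum matching is stable.

\begin{lem}\label{lem:two}
There are stable sets $S,S'$ such that $g=|S|+|S'|-\tau$ satisfies
$|S\cap S'|\le2g$.
\end{lem}

\begin{proof}
Let $\cH^2$ consist of two copies of $\cH$ which share the class $V_1$ and are
otherwise disjoint. Then $\lambda(\cH^2-T)=2\lambda(\cH-T)$ for all
$T\subseteq V_1$. By Theorem~\ref{thm:hall} and~\eqref{eq:konig},
$\nu(\cH^2)\ge\tau$. Splitting a maximum matching of $\cH^2$ between the two
copies gives two disjoint matchable sets of $\cH$ of total size at least $\tau$.

As long as one of the two sets is not stable, replace it by a larger matchable
set that omits at most one of its colours. A step that increases the size by
$i\ge1$ brings in at most $i+1\le2i$ new colours. Let $S,S'$ be the final sets.
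The total increase is at most $g$, and every colour of $S\cap S'$ was brought in
at some step.
\end{proof}

\section{Frames}\label{sec:frames}

A \emph{cherry} is a pair of edges that meet. By the \emph{vertices} of a cherry
we mean the two or three vertices in the traces of its edges. An edge meets a
cherry if it meets one of its edges, and similarly for two cherries.

\begin{defn}
Let $S$ be matchable. A \emph{frame} for $S$ consists of a set $Q\subseteq S$, a
matching with colour set $Q$, whose edges are called \emph{fixed}, and a family
of cherries using no colour of $Q$. The fixed edges and the cherries are the
\emph{pieces} of the frame. We require that:
\begin{enumerate}
\item[(1)] no two pieces meet;
\item[(2)] the multigraph $\Phi$ on $V_1\setminus Q$ that has an edge
$\kappa(f)\kappa(f')$ for each cherry $\{f,f'\}$ is a forest, and each of its
components contains exactly one colour outside $S$, called its \emph{root}.
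\end{enumerate}
\end{defn}

We identify cherries with edges of $\Phi$. By (2) there are $|S|-|Q|$ cherries,
so a frame has $|S|$ pieces. Every matchable set has a frame with $Q=S$.

\begin{obs}\label{obs:mark}
Let $\Phi'$ be $\Phi$, or $\Phi-\gamma$ for a cherry $\gamma$. Mark one colour in
each component of $\Phi'$. Then one can choose an edge from each cherry of
$\Phi'$ so that these edges and the fixed edges form a matching whose colours are
exactly the unmarked colours of $V_1$.
\end{obs}

\begin{proof}
From each cherry choose the edge whose colour is farther from the mark.
\end{proof}

\subsection{Exchanging Edges}

\begin{lem}\label{lem:exchange}
Consider a frame for a maximal set $S$, and let $e$ be an edge with
$\kappa(e)\notin Q$ that meets no fixed edge.
\begin{enumerate}
\item[(i)] The edge $e$ meets a cherry.
\item[(ii)] If $e$ meets only one cherry $\gamma$, and $e\notin\gamma$, then one
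of the edges of $\gamma$ can be replaced by $e$ to give another frame for $S$.
\item[(iii)] Suppose that $S$ is stable, that $e$ meets only one cherry
$\gamma=\{f,f'\}$, and that $e$ does not meet $f$. Then $\kappa(e)$ and
$\kappa(f)$ lie in the same component of $\Phi-\gamma$. Hence replacing $f$ by
$e$ gives a frame for $S$ whose components have the same vertex sets as before.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), mark $\kappa(e)$ in its component of $\Phi$, and mark the root of every
other component. If $e$ meets no cherry, it can be added to the matching of
Observation~\ref{obs:mark}. The colour set of the result properly contains $S$, a
contradiction.

Now suppose that $e$ meets only the cherry $\gamma$. Exactly one component $U$ of
$\Phi-\gamma$ has no root, and $U$ contains exactly one of the two colours of
$\gamma$. We claim the following.
\begin{quote}
Suppose $f\in\gamma$ does not meet $e$, and $\kappa(e),\kappa(f)$ lie in
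different components of $\Phi-\gamma$. Then there is a matchable $S'$ with
$|S'|=|S|+1$ and $|S\setminus S'|\le1$. If $\kappa(e)$ or $\kappa(f)$ lies in
$U$, then $S'\supset S$.
\end{quote}
To see this, mark $\kappa(e)$ and $\kappa(f)$. In every other component mark the
root, or an arbitrary colour in the case of $U$. Add $e$ and $f$ to the matching
of Observation~\ref{obs:mark}. The result is a matching with $|S|+1$ edges. The
only colour of $S$ that it can miss is the arbitrary mark in $U$, if there is
one. This proves the claim, and (iii) follows at once.

For (ii), choose $f\in\gamma$ so that exactly one of $\kappa(e),\kappa(f)$ lies
in $U$. By the claim and the maximality of $S$, the edge $e$ meets $f$. The
cherry $\{e,f\}$ joins $U$ to a component of $\Phi-\gamma$ that has a root, so it
can take the place of $\gamma$.
\end{proof}

\begin{lem}\label{lem:release}
Let $S$ be maximal, and consider a frame for $S$ with $|Q|$ minimum. If
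$\kappa(e)\notin Q$ and $e$ meets no cherry, then $e$ meets two fixed edges.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exchange}(i), $e$ meets a fixed edge $f$. If it meets no other,
replace the piece $f$ by the cherry $\{e,f\}$. This removes $\kappa(f)$ from $Q$
and attaches it to $\Phi$ as a leaf, contrary to the minimality of $|Q|$.
\end{proof}

\subsection{Optimal Frames}

Let $S$ be maximal. Take a frame for $S$ with $|Q|$ minimum, and fix a maximum
link matching $M$ of $\cH-Q$. Among all frames for $S$ with this set $Q$, choose
one in which as many cherries as possible contain an edge of $M$. We call it an
\emph{optimal frame}.

By Lemma~\ref{lem:release}, each edge of $M$ meets one or two pieces. Let it
distribute a weight of $1$ equally among the pieces that it meets. The pieces
receive the following weights.
\begin{itemize}
\item By Lemma~\ref{lem:release}, no edge of $M$ meets only a fixed edge. So a
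fixed edge receives $\frac12$ for each vertex of its trace that is covered by
$M$.
\item Suppose a cherry contains no edge of $M$. By Lemma~\ref{lem:exchange}(ii)
and optimality, no edge of $M$ meets only this cherry. So it receives at most
$\frac12$ for each of its vertices.
\item Suppose a cherry $\{m,n\}$ has $m\in M$. It receives $1$ from $m$. Any
other edge of $M$ that meets it must contain the vertex of the trace of $n$ that
is not in $m$. So the cherry receives $1$, $\frac32$ or $2$, and it receives $1$
if it has only two vertices.
\end{itemize}

Call a cherry a \emph{block} if it receives $2$, and \emph{irregular} otherwise.
Let $x$ be the number of irregular cherries, where those with only two vertices
are counted twice. Let $u$ be the number of vertices in traces of fixed edges
that are not covered by $M$.

\begin{prop}\label{prop:count}
In an optimal frame for a maximal set $S$ we have $x+u\le2(2|S|-\tau)$.
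\end{prop}

\begin{proof}
Use~\eqref{eq:konig} and add up the weights:
\[
  \tau\le|Q|+|M|\le|Q|+\Bigl(|Q|-\frac u2\Bigr)
  +\Bigl(2(|S|-|Q|)-\frac x2\Bigr)=2|S|-\frac{x+u}2.\qedhere
\]
\end{proof}

In particular $\tau\le2\nu$. Note that Theorem~\ref{thm:hall} was not used here.

\subsection{Blocks}\label{sec:blocks}

From now on $S$ is stable, and we consider an optimal frame for $S$. A block
contains one edge of $M$, and it is met by a second edge of $M$ that meets no
other piece. So it determines three edges $m',n,m''$ with traces
\[
  bz,\quad bc,\quad yc\qquad(b,y\in V_2,\ \ c,z\in V_3),
\]
where $m',m''\in M$, and the cherry is $\{n,m'\}$ or $\{n,m''\}$. We call $b,c$
the \emph{inner} and $y,z$ the \emph{outer} vertices of the block. These four
vertices lie in no other piece. They also lie in no other block, since $M$ is a
link matching.

By Lemma~\ref{lem:exchange}(iii) we may \emph{turn} a block, that is, exchange
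$\{n,m'\}$ for $\{n,m''\}$ or conversely. Blocks can be turned independently of
each other. Turning changes neither $Q$ nor the vertex sets of the components of
$\Phi$, so Lemmas~\ref{lem:exchange} and~\ref{lem:release} continue to apply.
However the blocks are turned, for each block $\gamma$ the colours $\kappa(m')$
and $\kappa(m'')$ lie in one component of $\Phi-\gamma$. We denote this component
by $U(\gamma)$.

\begin{lem}\label{lem:triangle}
Let $p$ be the number of components of $\Phi$ that contain a cherry. Then
$p\le t+x$.
\end{lem}

\begin{proof}
All but at most $x$ of these components consist of blocks only. Consider one that
does. Choose a block $\gamma$ in it, and a way of turning the blocks, so that
$|U(\gamma)|$ is minimum.

Suppose that the edges $m',m''$ of $\gamma$ have different colours. Let $\delta$
be a block on the path in $U(\gamma)$ between these two colours. Deleting
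$\delta$ splits $U(\gamma)$ into a part $U_1$ containing the colour of the edge
$n$ of $\delta$, and another part $U_2$. One of $\kappa(m'),\kappa(m'')$ lies in
$U_1$. Turn $\gamma$ so that it uses that colour. Now $U_2$ is a component of
$\Phi-\delta$, so $U(\delta)=U_2$. This contradicts the choice of $\gamma$.

Hence $\kappa(m')=\kappa(m'')\ne\kappa(n)$, and $m',n,m''$ form a loose triangle.
Triangles obtained from different components share no colour and no other vertex.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take an optimal frame for a stable set $S$. Let $A$ consist of $S$ and the roots
of the $p$ components that contain a cherry. Every colour outside $A$ is then an
isolated vertex of $\Phi$.

For $j\in\{2,3\}$, turn every block so that the common vertex of its two traces
lies in $V_j$. In the resulting frame, let $B_j$ be the set of vertices of $V_j$
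that lie in a piece. Let $Z_j$ be the set of vertices of $V_{5-j}$ that lie in
both edges of some cherry.

A fixed edge or a block contributes one vertex to each $B_j$ and none to $Z_j$.
An irregular cherry with three vertices contributes $3$ to $|B_2|+|B_3|$ and $1$
to $|Z_2|+|Z_3|$. One with two vertices contributes $2$ to both sums. Hence
\begin{equation}\label{eq:sizes}
  |B_2|+|B_3|\le2|S|+x,\qquad |Z_2|+|Z_3|\le x .
\end{equation}

\begin{lem}\label{lem:outside}
Let $j\in\{2,3\}$. Every edge whose colour is not in $A$ contains a vertex of
$B_j\cup Z_j$.
\end{lem}

\begin{proof}
Suppose that $e$ is a counterexample, and work in the frame that defines $B_j$.
The vertex of $e$ in $V_j$ lies in no piece, so $e$ meets at most one piece. By
Lemma~\ref{lem:release} it meets a cherry $\gamma$. Since $e$ avoids $Z_j$, it
misses some $f\in\gamma$. By Lemma~\ref{lem:exchange}(iii), $\kappa(e)$ and
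$\kappa(f)$ lie in the same component of $\Phi$. This is impossible, because
$\kappa(e)$ is isolated and $\kappa(f)$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$, $S'$ and $g$ be as in Lemma~\ref{lem:two}. Take an optimal frame for
each of the two sets, and use primes for the objects that belong to $S'$. Put
$T=A\cap A'$ and $h=x+x'$. For $j\in\{2,3\}$ put
\[
  \beta_j=|B_j|+|B_j'|,\qquad \zeta_j=|Z_j|+|Z_j'|,\qquad I_j=|B_j\cap B_j'| .
\]
A colour outside $T$ lies outside $A$ or outside $A'$. By
Lemma~\ref{lem:outside}, the set $T\cup B_j\cup B_j'\cup Z_j\cup Z_j'$ is
therefore a cover, and so
\begin{equation}\label{eq:cover}
  \tau\le|T|+\beta_j+\zeta_j-I_j .
\end{equation}

We next show that $I_j$ is large. Apply Observation~\ref{obs:mark} to the frame
that defines $B_j$, marking the roots. We obtain a matching with colour set $S$,
each of whose edges has its $V_j$-vertex in $B_j$. By Lemma~\ref{lem:outside} for
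$S'$, every edge of this matching whose colour is outside $A'$ contains a vertex
of $B_j\cap B_j'$ or of $Z_j'$. Hence $|S\setminus A'|\le I_j+|Z_j'|$.
Symmetrically, $|S'\setminus A|\le I_j+|Z_j|$.

Since $S\subseteq A$ and $S'\subseteq A'$, both $S\cap A'$ and $S'\cap A$ are
subsets of $T$. Their sizes thus add up to at most $|T|+|S\cap S'|$. It follows
that
\begin{equation}\label{eq:overlap}
  |S|+|S'|\le|T|+|S\cap S'|+2I_j+\zeta_j .
\end{equation}
Add twice~\eqref{eq:cover} to~\eqref{eq:overlap}:
\[
  2\tau+|S|+|S'|\le3|T|+|S\cap S'|+2\beta_j+3\zeta_j .
\]
Now average over $j\in\{2,3\}$, using~\eqref{eq:sizes} and $|S|+|S'|=\tau+g$.
This gives
\[
  \tau\le3|T|+|S\cap S'|+g+\tfrac52h .
\]
By Lemma~\ref{lem:triangle} we have
$|T|\le|S\cap S'|+p+p'\le|S\cap S'|+2t+h$. Proposition~\ref{prop:count} gives
$h\le4g$, and Lemma~\ref{lem:two} gives $|S\cap S'|\le2g$. Therefore
\[
  \tau\le4|S\cap S'|+g+\tfrac{11}2h+6t\le31g+6t .
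\]
Finally $g\le2\nu-\tau$, so $32\tau\le62\nu+6t$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

Let $S$ be the colour set of a maximum matching, and take an optimal frame for
$S$. Since $2\nu-\tau\le2\nu-\tau^*=d$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:xu}
  x+u\le2d .
\end{equation}

Call a block a \emph{square} if some edge $\bar n$ with colour outside $Q$ has
trace $yz$, and fix one such edge for each square. The traces of
$m',n,m'',\bar n$ form a $4$-cycle. By Lemma~\ref{lem:exchange}(iii), any two
consecutive edges of this cycle can serve as the cherry, and we regard these
exchanges as turns too. Thus any one vertex of a square, and either outer vertex
of any other block, can be removed from the pieces by turning that block.

Let $X$ be the set of vertices of irregular cherries. Let $K$ consist of the
vertices in the traces of the fixed edges and the inner vertices of the blocks
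that are not squares.

Call a fixed edge \emph{anchored} if some edge of $M$ meets both it and another
fixed edge. An edge of $M$ that meets a block meets no other piece. So each of
the two trace vertices of an unanchored fixed edge is either uncovered by $M$ or
matched by $M$ to a vertex of $X$. By~\eqref{eq:xu}, the number of unanchored
fixed edges is at most $(u+3x)/2\le3d$.

\begin{lem}\label{lem:types}
Let $e$ be an edge that avoids $X$. If $\kappa(e)\notin Q$, then one of the
following holds.
\begin{enumerate}
\item[(a)] The trace of $e$ is contained in $K$.
\item[(b)] The edge $e$ has the same trace as an edge of a square $\gamma$, and
$\kappa(e)$ lies in the same component of $\Phi-\gamma$ as the colour of the
opposite edge.
\item[(c)] The edge $e$ contains an inner vertex of a block $\gamma$ that is not
a square, and $\kappa(e)\in U(\gamma)$ for a suitable turning of the blocks.
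\end{enumerate}
If instead $\kappa(e)$ is the colour of an anchored fixed edge, then the trace of
$e$ intersects $K$ or is contained in the four vertices of a block.
\end{lem}

\begin{proof}
Let $\kappa(e)\notin Q$, and suppose that (a) fails. If the trace of $e$ lies in
a square, turn the square so that its cherry contains the edge opposite to $e$.
Then Lemma~\ref{lem:exchange}(iii) gives (b). So assume that the trace lies in no
square.

Suppose that $e$ avoids $K$. Then its two trace vertices do not lie in a common
block, since that block would be a square. We can therefore turn the blocks so
that $e$ meets no piece, contrary to Lemma~\ref{lem:release}.

So $e$ has exactly one vertex in $K$. Turn the blocks so that its other trace
vertex lies in no piece. By Lemma~\ref{lem:release}, the vertex in $K$ is an
inner vertex of a block $\gamma$, and by symmetry we may assume that it is $b$.
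Turn $\gamma$ to $\{n,m''\}$. Then $e$ meets $n$ but not $m''$, and it meets no
other piece. Now Lemma~\ref{lem:exchange}(iii) gives (c).

For the last statement, let $f$ be the anchored fixed edge of colour $\kappa(e)$,
and let $m\in M$ meet $f$ and another fixed edge. If the statement fails, we can
turn the blocks so that $e$ meets no piece, and then replace $f$ by $e$. This is
a frame for $S$ with the same set $Q$. The trace of $m$ lies in $K$, so $m$ now
meets exactly one fixed edge and no cherry. This contradicts
Lemma~\ref{lem:release}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Call a square \emph{lone} if it is the only cherry in its component of $\Phi$.
Let $F$ be the number of lone squares and $N$ the number of all other cherries,
so that
\[
  \nu=|Q|+F+N .
\]
We bound $N$ and $|Q|$ by means of two fractional covers. In both, vertices that
are not mentioned have weight $0$.

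\medskip\noindent\textbf{Step 1: $N\le20d$.} Assign weights as follows:
\begin{itemize}
\item $1$ to each vertex of $Q\cup X$;
\item $\frac12$ to each vertex of $K$ and to the four vertices of each lone
square;
\item $\frac14$ to the four vertices of each other square;
\item $\frac12$ to each colour in a component with at least two cherries;
\item $\frac12$ to the colour $\kappa(m')=\kappa(m'')$ of each non-square block
that is the only cherry in its component.
\end{itemize}
Edges that intersect $Q\cup X$ have weight at least $1$. So do the edges of types
(a), (b) and (c) in Lemma~\ref{lem:types}. Hence this is a fractional cover.

Each fixed edge and each lone square accounts for total weight $2$. The vertices
of any other block have total weight $1$, and those of an irregular cherry have
total weight at most $3$. A component with $i\ge2$ cherries has $i+1\le\frac32i$
colours, so the colours outside $Q$ have total weight at most $\frac34N$. Thus
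\[
  2\nu-d=\tau^*\le2|Q|+2F+\tfrac74N+2x=2\nu-\tfrac14N+2x .
\]
By~\eqref{eq:xu}, $N\le4d+8x\le20d$.

\medskip\noindent\textbf{Step 2: $|Q|\le45d$.} Let $Y$ consist of $X$ and the
vertices $b,c,y$ of each block that is not a lone square. Then $|Y|\le3N$. Assign
weights as follows:
\begin{itemize}
\item $1$ to each vertex of $Y$ and to the colour of each unanchored fixed edge;
\item $\frac12$ to all other vertices of fixed edges, including their colours;
\item $\frac12$ to the four vertices of each lone square.
\end{itemize}
Every vertex of $K$ has weight at least $\frac12$. Every trace contained in the
four vertices of a block has weight at least $1$, and so does every edge of
type~(c). By both parts of Lemma~\ref{lem:types}, this is again a fractional
cover. Thus
\[
  2\nu-d\le\tfrac32|Q|+\tfrac32d+2F+3N=2\nu-\tfrac12|Q|+N+\tfrac32d ,
\]
and so $|Q|\le5d+2N\le45d$.

\medskip\noindent\textbf{Step 3: the deletion.} By the first two steps,
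$F\ge\nu-65d$. Delete $Y$, $Q$, and the vertices of the fixed edges in $V_2$.
This removes at most $3N+2|Q|\le150d$ vertices.

By Lemma~\ref{lem:types}, every remaining edge is of type (b) for a lone square
$\gamma$. The component of $\gamma$ has just two colours, and deleting $\gamma$
from $\Phi$ separates them. So opposite edges of $\gamma$ have equal colours,
consecutive edges have different colours, and $m',n,m'',\bar n$ form a truncated
Fano plane. Every edge of type (b) for $\gamma$ is a copy of one of these four
edges. The $F$ planes are disjoint, and none of their vertices was deleted.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:remarks}

\subsection{A Constructive Proof of Aharoni's Theorem}

We know of no earlier proof of Aharoni's Theorem that avoids topology. The one
given by Proposition~\ref{prop:count} is also efficient.

\begin{prop}
There is a polynomial-time algorithm that, given a $3$-partite $3$-graph, finds a
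matching and a cover at most twice as large as the matching.
\end{prop}

\begin{proof}
Maintain a matchable set $S$, a frame for $S$, and a maximum link matching $M$ of
$\cH-Q$. Start with $S=\emptyset$. Suppose that some edge of $M$ meets no piece,
or meets only a fixed edge, or meets only a cherry that contains no edge of $M$.
Then the proofs of Lemmas~\ref{lem:exchange}(i),(ii) and~\ref{lem:release}
explicitly produce one of the following:
\begin{itemize}
\item a larger matching, in which case we restart with all its edges fixed;
\item a frame for $S$ with a smaller set $Q$, in which case we recompute $M$;
\item a frame for $S$ with the same $Q$ and more cherries containing an edge
of~$M$.
\end{itemize}
The process therefore stops after $O(\nu^3)$ steps. At that point the weight
count of Proposition~\ref{prop:count} applies and gives $|Q|+|M|\le2|S|$. Output
a matching with colour set $S$, and the union of $Q$ with a minimum cover of the
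link graph of $\cH-Q$.
\end{proof}

\subsection{Full Stability}

The natural common strengthening of Theorem~\ref{thm:hns} and of our results, up
to constants, is the following.

\begin{conj}\label{conj:full}
There is a constant $C$ such that every $3$-partite $3$-graph becomes a home-base
hypergraph after the deletion of at most $C(2\nu-\tau)$ vertices.
\end{conj}

Theorem~\ref{thm:frac} proves this with $\tau^*$ in place of $\tau$. The
conjecture would give $t\ge\nu-C(2\nu-\tau)$, and Theorem~\ref{thm:main} proves
such a bound with $\nu/3$ in place of the leading term $\nu$. The loss arises
because Lemma~\ref{lem:triangle} extracts only one triangle from each tree of
$\Phi$, and none from the fixed edges. It would be enough to find, for some
stable set, an optimal frame in which all but $O(2\nu-\tau)$ of the pieces are
blocks that form trees on their own.

\subsection{Hypergraphs without Loose Triangles}

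Let $c_0$ be the supremum of $\tau/\nu$ over $3$-partite $3$-graphs with no loose
triangle. We have shown that $\frac32\le c_0\le\frac{31}{16}$. Is $c_0=\frac32$?

For hypergraphs of maximum degree at most $2$, the bound $\tau\le\frac32\nu$
follows by applying a theorem of Henning, L\"owenstein and Rautenbach~\cite{HLR}
to the line graph. Another special case is the hypergraph whose vertices and
edges are the edges and triangles of a tripartite graph. For this class Haxell
and Kohayakawa~\cite{HK} proved $\tau\le1.956\,\nu$, and Szestopalow~\cite{S}
improved the constant to $1.87$. Theorem~\ref{thm:main} extends a bound of this
kind to all $3$-partite $3$-graphs without a loose triangle, but it does not
improve the constant for that class. A positive answer to the question would.

\begin{thebibliography}{99}

\bibitem{AGPS} A.~Abiad, F.~Garbe, X.~Povill and C.~Spiegel, Infinitely many
counterexamples to a conjecture of Lov\'asz, arXiv:2506.21286.

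\bibitem{A} R.~Aharoni, Ryser's conjecture for tripartite 3-graphs,
\emph{Combinatorica} 21 (2001), 1--4.

\bibitem{AB} R.~Aharoni and E.~Berger, The intersection of a matroid and a
simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{AH} R.~Aharoni and P.~Haxell, Hall's theorem for hypergraphs,
\emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{CHM} A.~Clow, P.~Haxell and B.~Mohar, A counterexample to a conjecture
of Lov\'asz, arXiv:2505.05339.

\bibitem{H95} P.~Haxell, A condition for matchability in hypergraphs,
\emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{H11} P.~Haxell, On forming committees, \emph{Amer. Math. Monthly} 118
(2011), 777--788.

\bibitem{HK} P.~Haxell and Y.~Kohayakawa, Packing and covering triangles in
tripartite graphs, \emph{Graphs Combin.} 14 (1998), 1--10.

\bibitem{HN} P.~Haxell and L.~Narins, A stability theorem for matchings in
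tripartite 3-graphs, arXiv:1701.06451.

\bibitem{HNS1} P.~Haxell, L.~Narins and T.~Szab\'o, Extremal hypergraphs for
Ryser's Conjecture: Connectedness of line graphs of bipartite graphs,
arXiv:1401.0169.

\bibitem{HNS2} P.~Haxell, L.~Narins and T.~Szab\'o, Extremal hypergraphs for
Ryser's Conjecture: Home-base hypergraphs, arXiv:1401.0171.

\bibitem{HLR} M.~A.~Henning, C.~L\"owenstein and D.~Rautenbach, Independent sets
and matchings in subcubic graphs, \emph{Discrete Math.} 312 (2012), 1900--1910.

\bibitem{M} R.~Meshulam, Domination numbers and homology,
\emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{O} OpenAI, A counterexample to Ryser's covering conjecture, preprint,
2026, \texttt{github.com/openai/math}.

\bibitem{S} M.~Szestopalow, \emph{Matchings and covers in hypergraphs}, PhD
thesis, University of Waterloo, 2016.

\end{thebibliography}

\end{document}
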